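# The sharp oscillation threshold for delay equations with positive feedback, and the Buchanan–Lillo conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stavroulakis and Braverman bounded the semicycle length up to which oscillatory solutions of $x'(t)+c(t)x(\tau(t))=0$ must be bounded. For $c\le0$ we find the optimal bound for every size of the delay. It is strictly larger than theirs for all delays between $\frac{11}4+\ln2$ and $4$. We also determine the asymptotics of the critical solutions in this range. At delay $\frac{11}4+\ln 2$, this proves the Buchanan–Lillo conjecture in Lillo's sense of convergence. We disprove the constant-shift form of that conjecture, proposed by Braverman and Stavroulakis. For coefficients of arbitrary sign, we extend the boundedness theorem to a sharp growth estimate.

## 1. Known and new results

Consider
$$x'(t)+c(t)x(\tau(t))=0, \tag{1}$$
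where $c$ is locally integrable, $\tau$ is measurable, $\tau(t)\le t$ and $\tau(t)\to\infty$. Solutions are locally absolutely continuous on a half-line. The equation has *delay at most $\sigma$* if $\int_{\tau(t)}^t|c|\le\sigma$ for large $t$.

A solution is *oscillatory* if it has arbitrarily large zeros. A *semicycle* is an interval $[a,b]$ between consecutive zeros. Its *size* is $\int_a^b|c|$ and its *height* is $\max_{[a,b]}|x|$. An oscillatory solution is *$\ell$-rapid* if all its late semicycles have size at most $\ell$. We allow $\ell=\infty$.

Put
$$\Lambda(s)=2+s-\sqrt{2s}-\ln(\sqrt{2s}-1)\quad(1\le s\le2),\qquad \Lambda(s)=2\quad(s\ge2).$$
For $1\le s\le2$, let $\psi_s$ solve $\psi_s'=\max\{\min(1,(s-t)^+),\psi_s\}$ with $\psi_s(0)=0$. Define $y_s$ by
$$y_s=\psi_s\text{ on }[0,\Lambda(s)-1],\qquad y_s(t)=\Lambda(s)-t\text{ on }[\Lambda(s)-1,\Lambda(s)],\qquad y_s(t+\Lambda(s))=-y_s(t).$$
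This function solves (1) with $c\equiv-1$ and delay $s+\Lambda(s)$ [1, Example 4.2]. On $[9/8,2]$, the quantity $s+\Lambda(s)$ increases from
$$\sigma_*=\tfrac{11}4+\ln2$$
to $4$. Let $s(\sigma)\in[9/8,2]$ denote the inverse function.

### Previous results

The historical attributions below follow [1, 2].

* **Arbitrary sign.** For delay at most $\sigma\ge1$, all $\ell$-rapid solutions are bounded if $\ell\le\Lambda(\sigma)$, and tend to zero if $\ell<\Lambda(\sigma)$ [1, Theorems 3.3 and 3.6]. Braverman and Stavroulakis [2] extended the threshold to $1/e<\sigma<1$. They also showed that, for $|c|\equiv1$ and $\sigma<2$, the modulus of a critical solution approaches a periodic function.
* **Positive feedback, $c\le0$.** Lillo [3], building on work of Buchanan, proved for piecewise continuous data that oscillatory solutions are bounded if $\sigma\le\sigma_*$ and tend to zero if $\sigma<\sigma_*$. For $\sigma>\sigma_*$, the results of [1, 2] give boundedness only when $\ell\le2$.
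* **The Buchanan–Lillo conjecture** [3, 4] asserts that, at $\sigma=\sigma_*$, every oscillatory solution is asymptotic to a multiple of Soboleva's solution $y_{9/8}$. Lillo proved the negative feedback analogue, with a shift that may vary slowly between semicycles. In [2] the conjecture is listed as open and is refined, for $c\equiv-1$, to $x(t)=My_{9/8}(t+\mathrm{const})+o(1)$.

### New results

**Theorem 1.** Define
$$\Lambda_+(\sigma)=\begin{cases}\infty,&\sigma\le\sigma_*,\\ \Lambda(s(\sigma)),&\sigma_*<\sigma<4,\\ 2,&\sigma\ge4.\end{cases}$$
Suppose that $c\le0$ and that the delay is at most $\sigma$.

1. If $\ell\le\Lambda_+(\sigma)$, all $\ell$-rapid solutions are bounded.
2. They tend to zero if $\sigma<\sigma_*$, or if $\sigma\ge\sigma_*$ and $\ell<\Lambda(s(\min(\sigma,4)))$.
3. If $\ell>\Lambda_+(\sigma)$, some such equation with $c\equiv-1$ has an unbounded $\ell$-rapid solution.

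The new range is $\sigma_*<\sigma<4$, where $\Lambda_+(\sigma)>2=\Lambda(\sigma)$. The proof also gives Lillo's theorem for measurable data, which is Conjecture 4.3 of [1].

We work with the inequality
$$-\max_{[t-\sigma,t]}x^-\ \le\ x'(t)\ \le\ \max_{[t-\sigma,t]}x^+\qquad\text{a.e.} \tag{P}$$
Here $x^\pm=\max(\pm x,0)$. Solutions of (1) satisfy (P) when $-1\le c\le0$ and $t-\tau(t)\le\sigma$. The general case $c\le0$ reduces to (P) by a change of time (Section 2).

**Theorem 2.** Let $\sigma_*\le\sigma<4$ and $s=s(\sigma)$. Let $x$ be an oscillatory solution of (P). If $\sigma>\sigma_*$, assume that its late semicycles have length at most $\Lambda(s)$. Then $M=\limsup_{t\to\infty}|x(t)|$ is finite, and the following hold.

1. There are times $a_n$ with $a_{n+1}-a_n\to\Lambda(s)$ and
$$\max_{a_n\le t\le a_{n+1}}\big|x(t)-(-1)^nMy_s(t-a_n)\big|\to0 .$$
2. If $\sigma>\sigma_*$, then $x(t)=My_s(t+\eta)+o(1)$ for a constant $\eta$.
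3. If $\sigma=\sigma_*$, the conclusion of part 2 can fail, even for $x'(t)=x(\tau(t))$ with piecewise linear $\tau$.

Part 1 at $\sigma=\sigma_*$ is the Buchanan–Lillo conjecture in Lillo's sense. Part 3 disproves the refinement in [2].

The last result is more elementary and needs no sign condition.

**Theorem 3.** Let $c$ have arbitrary sign, and let the delay be at most $\sigma\ge1$. Every oscillatory solution satisfies
$$|x(t)|\le C\exp\sum_I\big(\operatorname{size}(I)-\Lambda(\sigma)\big)^+,$$
where the sum is over the semicycles starting before $t$. For every prescribed sequence of sizes $L_n\ge\Lambda(\sigma)$, some solution attains this bound at all its peaks.

Thus the hypothesis $\ell\le\Lambda(\sigma)$ of [1] can be weakened to summability of the excesses. For finite $\ell\ge\Lambda(\sigma)$, the optimal growth exponent of $\ell$-rapid solutions, relative to $\int^t|c|$, is $1-\Lambda(\sigma)/\ell$.

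The main new tool is a Lyapunov function on a selected sequence of semicycles. Its monotonicity comes from log-concavity. The comparison argument in Lemma 4 is classical; compare [1–3].

## 2. Preliminaries

### Change of time

If $\int^\infty|c|<\infty$, Gronwall's inequality shows that $x$ is bounded. Then $x'$ is integrable, so an oscillatory solution tends to zero.

Otherwise we use the substitution of Ladas, Sficas and Stavroulakis (see [2]). Put $\gamma(t)=\int^t|c|$ and $X(\gamma(t))=x(t)$. This defines a continuous function $X$, because $x$ is constant wherever $\gamma$ is. Sizes of semicycles of $x$ become lengths of semicycles of $X$.

We have $\gamma(\tau(t))\in[\gamma(t)-\sigma,\gamma(t)]$. Integrating (1) and substituting shows that $X$ is locally Lipschitz and
$$|X'(t)|\le\max_{[t-\sigma,t]}|X|\quad\text{for a.e. large }t. \tag{2}$$
If $c\le0$, the same computation gives (P).

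### The fastest ascent

Let $\varphi\ge0$ be continuous and nonincreasing on $[0,\infty)$, with $\varphi(0)>0$. The equation $\int_0^T\varphi=\varphi(T)$ has a first root $T\in(0,1]$. Put
$$\zeta=\varphi(T),\qquad U=\zeta e^{1-T},\qquad Y(t)=\begin{cases}\int_0^t\varphi,&t\le T,\\ Ue^{t-1},&t\ge T.\end{cases}$$

**Lemma 4.** We have $Y(t)\le Ue^{t-1}$ and $\varphi(1)\le\zeta\le U\le\varphi(0)$. If $f$ is absolutely continuous, $f(0)=0$ and
$$f'(t)\le\max\{\zeta,\varphi(t),\max_{[0,t]}f\}\quad\text{a.e.},$$
then $Y-f$ is nonnegative and nondecreasing.

*Proof.* By construction $Y'=\max(\varphi,Y)=\max(\zeta,\varphi,Y)$. So $e^{-t}Y$ is nondecreasing. Also $U\le\varphi(0)Te^{1-T}\le\varphi(0)$. The other inequalities follow from $T\le 1$.

The running maximum $f^*$ of $f$ satisfies $f^*(t)\le\int_0^t\max(\zeta,\varphi,f^*)$. Gronwall's inequality for $(f^*-Y)^+$ gives $f^*\le Y$. Hence $f'\le Y'$. ∎

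For a constant $\varphi\equiv u$ we have $T=1$ and $\zeta=U=u$. For
$$\varphi_{s,A,B}(t)=\min\{A,B(s-t)^+\}\qquad(s,A,B>0)$$
we write $U=U(s,A,B)$. This function is continuous, and homogeneous of degree one in $(A,B)$.

For $0<z<1$ define
$$s_z=\frac{(1+z)^2}2,\qquad D_z=\frac{z^2-1}2-\ln z,\qquad\theta_z=\frac1z-1,\qquad\beta_z=\frac12\Big(\frac1z-z\Big).$$
Then $dD_z/dz=-\theta_z\,ds_z/dz$. When $s_z\ge1$, we have $\Lambda(s_z)=2+D_z$.

**Lemma 5.** Let $0<z<1$ and $\lambda>0$, and suppose that $S=z+\frac{1+z^2}{2\lambda}>\frac1\lambda$. Then $\varphi_{S,1,\lambda}$ has $T=S-z/\lambda$ and $\zeta=z$. Moreover, for all $s,A,B>0$,
$$\ln\frac{U(s,A,B)}A\le\ln z+1-T+\theta_z(s-S)+\frac{\beta_z}\lambda\ln\frac B{\lambda A}. \tag{3}$$
In particular, if $s_z>1$, then $U(s_z,1,1)=e^{-D_z}$ and
$$\ln\frac A{U(s,A,B)}\ \ge\ J_z:=D_z-\theta_z(s-s_z)+\beta_z\ln\frac AB. \tag{4}$$

*Proof.* Let
$$F(t,s,\mu)=\int_{\mathbb R}\mathbf 1_{\{0\le r\le t\}}\min\{1,e^\mu(s-r)^+\}\,dr .$$
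The integrand is log-concave in $(r,t,s,\mu)$. Prékopa's theorem [5] states that marginals of log-concave functions are log-concave. So $\ln F$ is concave.

At $(S-z/\lambda,S,\ln\lambda)$, direct integration gives
$$F=z,\qquad F_t=z,\qquad F_s=1-z,\qquad F_\mu=\frac{1-z^2}{2\lambda}.$$
This identifies $T$ and $\zeta$. Now bound $\ln F$ by its tangent plane at this point. Since $U(s,A,B)/A=e^{1-t}F(t,s,\ln(B/A))$ for a suitable $t$, we obtain (3). Taking $\lambda=1$ gives (4). ∎

## 3. The Lyapunov function

Throughout Sections 3 and 4, $x$ satisfies the hypotheses of Theorem 2 on $[t_0,\infty)$. Write $s(\sigma)=s_w$ with $\frac12\le w<1$, and abbreviate
$$D=D_w,\qquad\theta=\theta_w,\qquad\beta=\beta_w,\qquad\Lambda=2+D.$$
Then $\sigma=s_w+\Lambda$, $0<\beta\le\frac34$ and $0<D\le\ln2-\frac38<\frac12\ln2$. There are two regimes.

* If $w=\frac12$, then $\sigma=\sigma_*$, $\theta=1$ and $\beta=\frac34$. Semicycle lengths are unrestricted.
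* If $w>\frac12$, then $0<\theta<1$, and all semicycles have length at most $\Lambda$.

We may assume that $x$ is not eventually zero. Then every semicycle has length less than $\sigma$. Indeed, suppose $x\ge0$ on $[b-\sigma,b]$. Gronwall's inequality gives $x\ge0$ afterwards. Thus $x$ is nondecreasing after $b$, and being oscillatory it vanishes there.

Integrating (P) from the peak to the endpoint now gives:

**(F)** A positive semicycle $[a,b]$ has height at most $4\max_{[a-\sigma,a]}x^-$. The symmetric statement holds for negative semicycles.

### Labels

Let $[a,b]$ be a semicycle of sign $\varepsilon$ and length $L$. A *label* for it is a quadruple $(u,H,A,B)$ of positive numbers such that

* **(L1)** $u\le H$, $u\le B$, and $L\ge1+\ln(H/u)+H/A$;
* **(L2)** $\varepsilon x(t)\le\min\{H,A(b-t)\}$ on $[b-\sigma,b]$;
* **(L3)** $-\varepsilon x(t)\le\min\{A,B(a-t)^+\}$ on $[b-\sigma,b]$.

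Its *potential* is
$$\Phi=uA^2B^\beta .$$
For example, each semicycle of $y_{s_w}$ has the label $(e^{-D},1,1,1)$.

We state the next lemma for positive semicycles. For negative ones, replace $x$ by $-x$.

**Lemma 6.** Let a positive semicycle $[a,b]$ have label $(u,H,A,B)$, and let $U(\sigma-L,A,B)\le u'\le A$. Suppose that $x$ leaves $[-u',H]$ after time $b$. Let $[a',b']$ be the first semicycle on which this happens, and let $H'$ be its height.

(a) If $[a',b']$ is negative, it has the label $(u',H',H,A)$.

(b) If $[a',b']$ is positive, it has the label $(H,H',u',\max(H,C_0))$, where
$$C_0=\max_{0\le r\le d}\frac{\min(A,Br)}{L+r},\qquad d=(\sigma-L-1)^+.$$

*Proof.* Let $p'\in[a',b']$ satisfy $|x(p')|=H'$. Put $\varphi=\varphi_{\sigma-L,A,B}$, with associated $T,\zeta,Y$. By (L3),
$$-x\le\varphi(t)\quad\text{on }[b+t-\sigma,b],\qquad t\ge0. \tag{5}$$
We also have $x\le H$ on $[b-\sigma,a']$, $-x\le u'$ on $[b,a']$, and $\varphi(1)\le\zeta\le u'$.

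(a) We first show that
$$-x(a'+t)\le u'e^{t-1}\qquad(t\ge0). \tag{6}$$
If $a'-b\ge T$, then (5) gives $-x\le u'$ on $[a'-\sigma,a']$. Lemma 4 with the constant function $u'$ gives (6).

If $a'-b<T$, Lemma 4 applied at $b$ gives $-x\le Y(T)=\zeta$ on $[b,a']$. So Lemma 4 with the same $\varphi$ applies to $-x(a'+\cdot)$, and again gives (6).

By (6), $p'-a'\ge1+\ln(H'/u')\ge1$. Since $x'\le H$ on $[p',b']$, we have $b'-p'\ge H'/H$. This proves (L1).

By (5), $-x\le u'$ on $[b+1-\sigma,b]$. Hence $-x\le H'$ on $[b'-\sigma,b']$. The bound $-x(t)\le H(b'-t)$ follows by integration for $t\ge p'$, and from $H'\le H(b'-p')$ for $t\le p'$. This proves (L2).

On $[b,a']$ we have $x'\ge-A$, so $x(t)\le A(a'-t)$ there. For $t\in[b-\sigma,b]$ the same bound follows from the old (L2). This proves (L3).

(b) Lemma 4 with the constant function $H$ gives $p'-a'\ge1+\ln(H'/H)\ge1$. By (5), $-x\le u'$ on $[p'-\sigma,b']$. Hence $x'\ge-u'$ on $[p',b']$. Conditions (L1) and (L2) follow as in (a).

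For (L3), it remains to bound $-x(t)/(a'-t)$ when $b'-\sigma\le t<a'$. On $[b,a')$ this ratio is at most $H$, because $x'\le H$. On $[a,b)$ it is nonpositive. If $t=a-r$ with $r>0$, then $r\le d$, because $b'\ge b+1$. In this case $-x(t)\le\min(A,Br)$ and $a'-t\ge L+r$, so the ratio is at most $C_0$. ∎

### Decrease of the potential

For a label, put
$$k=\ln\frac Au,\qquad m=\ln\frac AB,\qquad\rho=\ln\frac HA,\qquad\delta=\Lambda-L.$$
Then (L1) reads
$$m\le k,\qquad\rho\ge-k,\qquad k+2\rho\le D-\delta-(e^\rho-1-\rho). \tag{7}$$
We evaluate $J_z$ from (4) at $s=\sigma-L=s_w+\delta$. In particular $J_w=D-\theta\delta+\beta m$.

We choose $u'=Ae^{-j}$, where
$$j=\ln\frac A{U(\sigma-L,A,B)}\quad\text{if }w=\tfrac12,\qquad j=\max\{0,J_w,J_{\sqrt w}\}\quad\text{if }w>\tfrac12 .$$
By Lemmas 4 and 5, this choice is allowed in Lemma 6, and $j\ge\max(0,J_w)$.

If $w=\frac12$, call every label *admissible*. If $w>\frac12$, call a label admissible when $k\le2D$ and $m\ge-2D$. In the second regime $\delta\ge0$, so (7) gives $k\ge-D$ for every label.

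**Lemma 7.** There is $\nu=\nu(w)<1$ with the following property. If the label in Lemma 6 is admissible, then
$$H^{1+\beta}u'^2\le\nu\Phi . \tag{8}$$
The new label, when there is one, is admissible. Its potential $\Phi'$ satisfies $\Phi'\le\nu\Phi$ in case (b). In case (a),
$$\ln\frac\Phi{\Phi'}\ge(e^\rho-1-\rho)+(j-J_w)+(1-\theta)\delta, \tag{9}$$
and all three terms on the right are nonnegative.

*Proof.* In case (a), $\ln(\Phi'/\Phi)=k+2\rho+\beta m-j$. So (9) follows from (7). For the other claims, put
$$R=\ln\frac{H^{1+\beta}u'^2}\Phi=k+(1+\beta)\rho+\beta m-2j.$$

**The regime $w=\frac12$.** Apply (3) with $z=\frac23$ and $\lambda=\frac{10}9$, so that $S=\frac{79}{60}$ and $T=\frac{43}{60}$. This gives
$$2j\ge2\ln\tfrac32+\tfrac34+\tfrac34\ln\tfrac{10}9-(\sigma_*-L)+\tfrac34m .$$
By (L1), $k+\rho\le L-1-e^\rho$. For every $\rho$ we have $\frac34\rho-e^\rho\le\frac34\ln\frac34-\frac34$. Combining these,
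$$R\le\tfrac14+\ln\tfrac89+\tfrac34\ln\tfrac{27}{40}<-0.16 .$$
This proves (8), and settles case (b) when $C_0\le H$.

If $C_0>H$, then $d=\sigma_*-L-1>0$ and $C_0\le Bd/(\sigma_*-1)$. Using $H/u\le e^{L-1}$ and $u'\le A$, we get
$$\frac{\Phi'}\Phi\le e^{\sigma_*-2-d}\Big(\frac d{\sigma_*-1}\Big)^{3/4}\le2\Big(\frac{3}{4(\sigma_*-1)}\Big)^{3/4}<2\cdot3^{-3/4}<1 .$$
The second inequality holds because the maximum over $d$ occurs at $d=\frac34$.

**The regime $w>\frac12$.** Put $v=\sqrt w\in(2^{-1/2},1)$ and $E=D_v+\theta_v(s_v-s_w)$. Then $J_v=E-\theta_v\delta+\beta_vm$. The substitutions $z=vr$ and $z=r^2$ give
$$D-E=\int_w^v\Big(\frac1z-\frac1v\Big)(1+z)\,dz=\int_v^1\Big(\frac1r-1\Big)(1+vr)\,dr,$$
$$D=\int_w^1\Big(\frac1z-z\Big)dz=2\int_v^1\Big(\frac1r-1\Big)(1+r)(1+r^2)\,dr .$$
Comparing integrands shows that $0\le D-E\le\frac D{2(1+v)}$. Hence
$$E\le D,\qquad 2E\ge D\Big(\frac32-\frac{1-v}2\Big). \tag{10}$$
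We have $\beta=(v+1/v)\beta_v$ and $3/v+v\le7/\sqrt2<5$. Therefore
$$2\beta_v\le\beta\le\tfrac{11}5\beta_v,\qquad\beta_v\ge1-v,\qquad4\theta_v\le1+2\beta_v\le1+\beta. \tag{11}$$
Now use $2\rho\le D-\delta-k$, $j\ge J_v$, $\delta\ge0$ and $m\le k\le2D$, together with (10) and (11):
$$\begin{aligned}R&\le\tfrac{1-\beta}2k+(\beta-2\beta_v)m+\tfrac{1+\beta}2D-2E+\big(2\theta_v-\tfrac{1+\beta}2\big)\delta\\&\le D\big(\tfrac32+\tfrac32\beta-4\beta_v\big)-2E\ \le\ -\tfrac15D(1-v).\end{aligned}$$
This proves (8).

Admissibility shows that both $H/A$ and $A/B$ are at least $e^{-2D}>\frac12$. In particular $L\ge\frac32$. Therefore
$$C_0\le\frac A{L+A/B}\le\frac A2\le H.$$
So in case (b) the new label is $(H,H',u',H)$, and (8) gives $\Phi'\le\nu\Phi$. This label is admissible, because $-D\le k'=m'=-j-\rho\le k\le2D$.

In case (a), $m'=\rho\ge-2D$. Also $j\le D+\beta k^+$, since $E\le D$ and $\beta_v\le\beta$. Hence, for $-D\le k\le2D$,
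$$k'=\rho+j\le\tfrac32D-\tfrac12k+\tfrac34k^+\le2D .$$
So this label is admissible too. ∎

**Corollary 8.** If $[a,b]$ has an admissible label of potential $\Phi$, then $|x|\le4e^3\Phi^{1/(3+\beta)}$ on $[a,\infty)$.

*Proof.* By (L1) and $L<4$, we have $H\le e^3\min(u,A,B)\le e^3\Phi^{1/(3+\beta)}$. By (F), $|x|\le4H$ on $[a,a']$, or on $[a,\infty)$ if Lemma 6 provides no successor. Now iterate. The potential does not increase, and each labelled semicycle has length at least $1$. ∎

**Proof that $x$ is bounded.** Take a zero $b_0\ge t_0+\sigma$, and $K>0$ with $|x|\le K$ on $[t_0-\sigma,b_0]$. If $|x|\le K$ forever, we are done. Otherwise let $[a,b]$ be the first later semicycle with height $H>K$.

By Lemma 4, its ascent takes time at least $1+\ln(H/K)$. Its descent has speed at most $K$, and $|x'|\le K$ on $[t_0,a]$. So $(K,H,K,K)$ is a label. It is admissible because $k=m=0$, and Corollary 8 applies. ∎

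## 4. Proof of Theorem 2, parts 1 and 2

Both claims are trivial if $M=0$. Assume $M>0$.

### Step 1: an infinite alternating chain

By (F), both $P=\limsup x^+$ and $N=\limsup x^-$ are positive. Fix $\kappa\in(1,e^{2D})$ with $\kappa^4\nu<1$. We claim that there are arbitrarily late semicycles with admissible labels satisfying
$$\Phi\le\kappa^4\min\{P^{1+\beta}N^2,\ N^{1+\beta}P^2\}. \tag{12}$$

By symmetry assume $P\ge N$, so that the first entry is the minimum. Choose $\alpha\in(1,\kappa)$ so close to $1$ that
$$\frac1{\alpha^2}+\frac P{\alpha^2N}\ge1+\frac{\alpha P}{\kappa N}.$$
Eventually both $x$ and $x'$ lie in $[-\alpha N,\alpha P]$. There are arbitrarily late positive semicycles of height at least $P/\alpha$. Their lengths are at least the left side of the last inequality. So they have the label $(\alpha P,\alpha P,\kappa N,\alpha P)$. This label satisfies (12). It is admissible because $k=m\le\ln\kappa$, and $k\ge-D$ when $w>\frac12$.

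Start from such a label and apply Lemma 6 repeatedly. Suppose a labelled semicycle, say a positive one, has no successor. Then $P\le H$ and $N\le u'$. By (8) and (12), we can restart at a later semicycle whose potential is at most $\kappa^4\nu\Phi$.

This produces an infinite chain with nonincreasing potentials. By Corollary 8 and $M>0$, the potentials have a positive limit. So there are only finitely many restarts and steps of type (b).

After discarding finitely many terms and reindexing, we have semicycles $[a_n,b_n]$ of sign $(-1)^n$, height $H_n$ and label $(u_n,H_n,H_{n-1},H_{n-2})$. All steps are of type (a), and $m_n=\rho_{n-1}$.

### Step 2: lengths and heights converge

Each term on the right of (9) tends to zero. Thus $\rho_n\to0$, $m_n\to0$ and $j_n-(D-\theta\delta_n)\to0$.

If $w>\frac12$, then (9) also gives $\delta_n\to0$. If $w=\frac12$, let $\bar s$ be a limit point of the bounded sequence $s_w+\delta_n$. Since $j_n\ge J_z$ for every $z$ near $w$, the function $z\mapsto D_z-\theta_z(\bar s-s_z)$ has a local maximum at $w$. Its derivative there is $(\bar s-s_w)/w^2$. So $\bar s=s_w$, and again $\delta_n\to0$.

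It follows that $b_n-a_n\to\Lambda$ and $k_{n+1}=\rho_n+j_n\to D$. Since $\Phi_n=H_{n-1}^{3+\beta}e^{-k_n-\beta m_n}$, the heights converge to a positive limit. This limit is $M$, because $|x|\le\max(H_n,u_{n+1})$ on $[a_n,a_{n+1}]$.

Normalize so that $M=1$. Then $u_n\to u:=e^{-D}$. By the proof of Lemma 6(a), a peak time $p_n$ satisfies
$$p_n-a_n\ge1+\ln(H_n/u_n)\to\Lambda-1,\qquad b_n-p_n\ge H_n/H_{n-1}\to1.$$
Hence $p_n-a_n\to\Lambda-1$.

### Step 3: the gaps close and the shape converges

Take any subsequence along which $a_n-b_{n-1}\to g\in[0,\infty]$ and $(-1)^nx(a_n+\cdot)\to X$ locally uniformly. By the Arzelà–Ascoli theorem, part 1 will follow if every such limit has $g=0$ and $X=y_{s_w}$ on $[0,\Lambda]$.

The integrated form of (P) passes to the limit, so $X$ satisfies (P) on $\mathbb R$. Moreover:

* $|X|\le1$ and $|X'|\le1$;
* $X\ge0$ on $[0,\Lambda]$, with $X(0)=X(\Lambda)=0$ and $X(\Lambda-1)=1$;
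* $X\le u$ on $(-g,0]$.

In particular $X(t)=\Lambda-t$ on $[\Lambda-1,\Lambda]$.

Let $\varphi=\varphi_{s_w,1,1}$. For this function $T=s_w-w<1$, $\zeta=w$, $Y=\psi_{s_w}$ and $U=u>w\ge\frac12$.

If $g<\infty$, then $X\le0$ on $[-g-\Lambda,-g]$ and $X(-g)=0$. The bounds on $|X|$ and $|X'|$, followed by Lemma 4, give for $t\ge0$
$$X\le\varphi(t)\ \text{ on }[-g+t-\sigma,-g],\qquad X(-g+t)\le\psi_{s_w}(t). \tag{13}$$

*Case $g<T$.* By (13), $X\le w$ on $[-g,0]$. So for $t\ge0$,
$$X'(t)\le\max\{w,\varphi(g+t),\max_{[0,t]}X\}.$$
By Lemma 4, $\psi_{s_w}-X$ is nondecreasing. It vanishes at $0$ and at $\Lambda-1$, so $X=\psi_{s_w}$ on $[0,\Lambda-1]$.

On $(s_w-1,T)$ we therefore have $\varphi(t)\le\max\{w,\varphi(g+t)\}$. On this interval $\varphi$ exceeds $w$ and is strictly decreasing. Hence $g=0$, as required.

*Case $T\le g\le\infty$.* We show that this is impossible. Here $X\le u$ on $[-\sigma,0]$. Apply Lemma 4 with the constant function $u$. Since $X(\Lambda-1)=1=ue^{\Lambda-2}$, equality holds in the comparison, and $X(t)=ut$ on $[0,1]$.

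Letting $t\uparrow1$ in (P), we find $t_1\in[1-\sigma,0]$ with $X(t_1)=u$. Letting $t\uparrow\Lambda$ in (P), we find $t_2\in[-s_w,0]$ with $X(t_2)=-1$.

If $t_2<t_1$, then $|X'|\le1$ gives $s_w\ge-t_2\ge(1+u)+u>2$. This is false.

Suppose $t_1<t_2$. By (13), $X\le w<u$ on $[-\sigma,T-g]$, so $t_1>T-g$. Using (13) again, $X\le u$ on $[t-\sigma,t]$ for every $t\in[t_2,0]$. Both facts are immediate if $g=\infty$. Thus $X'\le u$ on $[t_2,0]$, and so $-t_2\ge1/u$. Therefore
$$\sigma-1\ge-t_1\ge1+u+\frac1u\ge3,$$
which contradicts $\sigma<4$. Part 1 is proved.

### Step 4: the phase converges when $\sigma>\sigma_*$

Put $G_n=a_{n+1}-b_n$. By Step 3, $G_n\to0$, so $x=o(1)$ on $[b_n,a_{n+1}]$.

The level $\zeta$ of $\varphi_{s_w+\delta_n-G_n,H_{n-1},H_{n-2}}$ tends to $w>0$. For large $n$ it therefore exceeds $|x|$ throughout this gap. By (5), Lemma 4 with this function applies to the ascent starting at $a_{n+1}$. Together with (4), this gives
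$$\Lambda-\delta_{n+1}\ge1+\rho_{n+1}+\rho_n+\big[D-\theta(\delta_n-G_n)+\beta\rho_{n-1}\big]+e^{\rho_{n+1}} .$$
Consequently
$$\delta_{n+1}-\theta\delta_n+\theta G_n\le-2\rho_{n+1}-\rho_n-\beta\rho_{n-1}.$$
The right side has bounded partial sums, because $\ln H_n$ converges. Since $0<\theta<1$ and $\delta_n,G_n\ge0$, both $\sum\delta_n$ and $\sum G_n$ converge. So $a_n-n\Lambda$ converges, and part 2 follows from part 1. ∎

## 5. Examples, and the proof of Theorem 1

### A gluing construction

We build solutions of $x'(t)=x(\tau(t))$ from adjacent semicycles $I_n$ of sign $(-1)^n$, height $h_n$ and length $L_n$. On each $I_n$, the function $|x|$ falls from its peak to zero with constant speed $h_{n-1}$. The first two semicycles are triangular and serve as initial data.

Suppose we are given $r_n>0$ and $h_{n+1}\ge U(r_n,h_{n-1},h_{n-2})$. On $I_{n+1}$, let $|x|$ follow the function $Y$ of $\varphi=\varphi_{r_n,h_{n-1},h_{n-2}}$ until it reaches $h_{n+1}$. Then let it descend with speed $h_n$. This gives
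$$L_{n+1}=1+\ln\frac{h_{n+1}}{U(r_n,h_{n-1},h_{n-2})}+\frac{h_{n+1}}{h_n}. \tag{14}$$
Measure $t$ from the start of $I_{n+1}$, and choose the delayed argument as follows.

* While $Y'=\varphi$, take the point at distance $\min(h_{n-1}/h_{n-2},\,r_n-t)$ before the end of $I_{n-1}$.
* While $Y'=Y$, take the current time.
* During the descent, take the peak of $I_n$.

Then $x'(t)=x(\tau(t))$ with $\tau$ piecewise linear. The delay is at most $\sigma$ provided that
$$L_n+r_n\le\sigma,\qquad L_{n+1}+h_n/h_{n-1}\le\sigma. \tag{15}$$

### Proof of Theorem 1

Parts 1 and 2 for $\sigma\ge4$ are [1, Theorem 3.3]. For $\sigma<4$, the change of time and Section 3 give boundedness.

If $\sigma_*\le\sigma<4$ and $x\not\to0$, Step 2 gives semicycles whose lengths tend to $\Lambda(s(\sigma))$. This is impossible when $\ell<\Lambda(s(\sigma))$.

Suppose $\sigma<\sigma_*$ and $x\not\to0$. By Theorem 2(1) at $\sigma_*$, the function $y_{9/8}$ is a locally uniform limit of translates of $x/M$. So it satisfies (P) with the smaller delay $\sigma$. But for $\frac18<t<\frac58$,
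$$y_{9/8}'(t)=\tfrac98-t>\max\{\psi_{9/8}(t),\ \sigma-\Lambda(\tfrac98)-t\}\ge\max_{[t-\sigma,t]}y_{9/8}^+ .$$
This is a contradiction.

For part 3, choose $s$ slightly below $s(\min(\sigma,4))$, so that $\Lambda(s)<\ell$ and $s+\Lambda(s)<\sigma$. In the gluing construction take $r_n=s$ and $h_n=q^n$ with $q>1$. By (14), the semicycles have a common length, which tends to $\Lambda(s)$ as $q\downarrow1$. For $q$ close to $1$, this length is below $\ell$ and (15) holds. The resulting solution is $\ell$-rapid and unbounded. ∎

### Proof of Theorem 2, part 3

We let the phase drift like the harmonic series. Such a drift is used in [2, Section 2] for negative feedback, and for mixed feedback with delay $2$.

Take $w=\frac12$, with the corresponding $D$ and $\Lambda$. Put
$$j(\delta,m)=-\ln U(\tfrac98+\delta,1,e^{-m}).$$
The formulas for $T$ and $\zeta$ in Lemma 5 show that $j$ is smooth near $(0,0)$. Inequality (4) with $z=\frac12$ is an equality at that point. Hence
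$$j(\delta,m)=D-\delta+\tfrac34m+O(\delta^2+m^2).$$

Prescribe $L_n=\Lambda-\frac1n$ and $r_n=\frac98+\frac1n$. Start with $h_{n_0-2}=h_{n_0-1}=h_{n_0}=1$, where $n_0$ is large. With $\rho_n=\ln(h_n/h_{n-1})$, equation (14) becomes
$$\rho_{n+1}+e^{\rho_{n+1}}-1=D-\tfrac1{n+1}-\rho_n-j(\tfrac1n,\rho_{n-1})=-\rho_n-\tfrac34\rho_{n-1}+O(n^{-2}+\rho_{n-1}^2).$$
The left side is an increasing bijection of $\mathbb R$ in the variable $\rho_{n+1}$, with derivative $2$ at $0$. So this equation determines $\rho_{n+1}$.

Since $\frac12(1+\frac34)<\frac9{10}$, there is a constant $K$ such that
$$|\rho_{n+1}|\le\tfrac9{10}\max(|\rho_n|,|\rho_{n-1}|)+Kn^{-2}$$
whenever $\rho_n$, $\rho_{n-1}$ and $1/n$ are small enough. For large $n_0$, induction gives $|\rho_n|\le20Kn^{-2}$ for all $n\ge n_0-1$. Therefore $h_n\to M\in(0,\infty)$.

The requirements of the construction hold for large $n_0$:

* $U(r_n,h_{n-1},h_{n-2})/h_{n+1}$ is close to $e^{-D}<1$;
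* $L_n+r_n=\sigma_*$;
* $L_{n+1}+h_n/h_{n-1}$ is close to $\Lambda+1<\sigma_*$.

We obtain a solution with $\limsup|x|=M>0$ whose zeros satisfy $a_{n+1}-a_n=\Lambda-\frac1n$.

If $x(t)=My_{9/8}(t+\eta)+o(1)$, then $\operatorname{dist}(a_n+\eta,\Lambda\mathbb Z)\to0$. This is impossible, because $a_n-n\Lambda$ tends to $-\infty$ with increments tending to zero. ∎

## 6. Proof of Theorem 3

After the change of time, we may assume that $x$ satisfies (2). Let $K(t)$ be the running maximum of $|x|$. Consider a late semicycle $[a,b]$ with peak time $p$ and height $H>K:=K(a)$. We may assume $K>0$, since otherwise $x$ vanishes identically.

By (2), $|x(t)|\le K\min(1,a-t)$ on $[a-\sigma,a]$. Also $U(\sigma,1,1)=e^{2-\Lambda(\sigma)}$. So Lemma 4 gives
$$H\le Ke^{p-a+1-\Lambda(\sigma)}.$$
Since $|x'|\le H$ on $[p,b]$, we have $b-p\ge1$. Hence
$$K(b)\le K(a)\,e^{b-a-\Lambda(\sigma)}.$$
Such semicycles have length greater than $2$, so only finitely many start before a given time. Multiplying these inequalities proves the bound.

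For sharpness, let $s=\min(\sigma,2)$ and use adjacent positive semicycles. On the $n$-th one, follow $h_{n-1}\psi_s$ for time $L_n-1$, and then descend linearly to zero in time $1$. Its height is
$$h_n=h_{n-1}e^{L_n-\Lambda(\sigma)}.$$
During the ascent, $x'$ equals either the current value of $x$ or a value on the preceding descent, at most $s$ time units earlier. During the descent, $x'$ equals minus the latest peak value. So $x$ solves (1) with $|c|\equiv1$ and delay at most $\sigma$. ∎
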